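\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\lD}{\mathsf D}
\newcommand{\flD}{\mathsf D^{fr}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Tr}{\mathcal T}
\newcommand{\Ed}{\mathcal E}
\newcommand{\Sp}{\mathsf S}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Mob}{\mathcal M}
\newcommand{\hq}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\Map}{Map}
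\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Cyclic models for the framed little disks operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for even $n$ the framed little $n$-disks operad is formal over $\Q$ as a cyclic operad, and for all $n\geq 3$ we express its homotopy biderivations through the cyclic ones. For odd $n\geq 3$ no cyclic model carries a grading that is nontrivial on cohomology, so the cyclic operad is not even coformal.
\end{abstract}

\maketitle

\section{Introduction}

The framed little $n$-disks operad $\flD_n$ parametrizes configurations of round disks in the unit $n$-disk, each carrying a rotation. If the unit disk is placed in the sphere $S^n$, its complement is one more disk. Budney \cite{Bu} turned this observation into a cyclic operad equivalent to $\flD_n$. The cyclic structure is what allows one to glue configurations along arbitrary graphs, as in the study of handlebody groups \cite{Gi}.

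As an ordinary operad, $\flD_n$ is well understood in characteristic zero. It is formal for $n=2$ by Giansiracusa--Salvatore \cite{GS1} and \v Severa \cite{Se}. For $n\geq 3$, Khoroshkin and Willwacher \cite{KW} found real models. They showed that the operad is always coformal, and that it is formal exactly for even $n$ (see also \cite{Mor}). Lindell and Willwacher \cite{LW} then constructed a real Hopf cooperad model with an action of the dg Lie algebra
\[
\mathfrak a_n=\Big(\Der(H(B\SO(n)))\ltimes \big(H(B\SO(n))\,\hat\otimes\,(\R L\ltimes \GC_n)\big)\Big)^m .
\]
Here $\GC_n$ is Kontsevich's graph complex, $L$ generates its grading by loop order, and $m$ is the Maurer--Cartan element of \cite{KW}. The homotopy automorphisms and derivations have since been studied in \cite{FW,HW,Br}. Boavida de Brito, Cirici and Horel \cite{BCH} have constructed the grading symmetry over $\Q$.

These results do not account for the symmetry between the inputs and the output. To our knowledge cyclic models are known only for $n=2$. In that case cyclic formality was proved by Campos--Idrissi--Willwacher \cite{CIW}, after earlier work in \cite{GS2}; see \cite{Me} for the history and \cite{Me,RS} for other proofs. The cyclic homotopy automorphisms for $n=2$ were computed by Willwacher \cite{Wi}.

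The purpose of this paper is to decide, for every $n\geq 3$, how far the models and their symmetries are compatible with the cyclic structure. We work over any field of characteristic zero and keep the nullary operation. Our main result, Theorem \ref{thm:main}, has three parts.
\begin{itemize}
\item For all $n$, the homotopy biderivations $\Der_n$ of the operad are obtained from the cyclic ones by extension of scalars,
\[
\Der_n\simeq \Der_n^{cyc}\otimes^{\mathbb L}_{H(B\SO(n+1))}H(B\SO(n)).
\]
For even $n$ every class in $H(\Der_n)$ is therefore uniquely of the form $x+E_ny$, where $x$ and $y$ are cyclic and $E_n$ is the Euler class.
\item For even $n$, the cyclic operad $\flD_n$ is formal and coformal over $\Q$.
\item For odd $n$, a homotopy automorphism of a cyclic model acts on cohomology as the identity or as the reflection, and every homotopy biderivation acts on cohomology by zero. Hence the action of $\mathfrak a_n$ from \cite{LW}, the coformality of \cite{KW} and the equivariant formality of \cite{BCH} all fail to extend to the cyclic operad.
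\end{itemize}
For odd $n$ we do not construct an explicit cyclic model. Nor do we describe $\Der_n^{cyc}$ by a graph complex. The identification of the homotopy biderivations with $\mathfrak a_n$ announced in \cite{LW} is not used.

The proofs rest on one geometric fact, Proposition \ref{prop:key}. A map of ordinary operads out of $\flD_n$ is the same as a cyclic map out of an $S^n$-bundle over $\flD_n$. For even $n$ one can average over the fibers. For odd $n$ one cannot, and restricting to a great circle shows that the cyclic operad remembers each Pontryagin class.

Several ideas are taken from elsewhere. A different comparison of cyclic and ordinary mapping spaces is given in \cite{Wi}. The use of gradings to prove formality goes back to Sullivan \cite{Su}, and for little disks to Petersen \cite{Pe}; we use a relative form of it, as in \cite{BCH}. The averaging is similar in spirit to the retraction argument of \cite{CPRW}. Localization to little disks of lower dimension is a key step in \cite{KW}.

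\section{Preliminaries}

\subsection{Notation and conventions}
We fix a field $\K$ of characteristic zero. A dgca is a $\Z$-graded commutative dg algebra over $\K$. We write $\Omega(F)$ for the polynomial forms on a space $F$, $H(F)$ for its cohomology, and $F\hq G$ for the Borel construction. A \emph{weight grading} is an additional $\Z$-grading compatible with all the structure.

Diagrams of spaces or dgcas are regarded as objects of the functor $\infty$-category. Mapping spaces, limits, colimits, Kan extensions and relative tensor products are always derived. Every diagram of dgcas can be represented by a strict one, and every equivalence by a zigzag of objectwise quasi-isomorphisms \cite[1.3.4.25]{HA}. A diagram is \emph{formal} if it is equivalent to its cohomology. A \emph{presheaf} is a contravariant diagram of spaces.

For a map $A\to B$ of diagrams of dgcas, let $\Der(A,B)$ be the complex of natural derivations from a cofibrant replacement of $A$ to $B$. It is an exact functor of the $A$-module $B$. Put $\Lambda_i=\K[t]/t^2$ with $t$ of degree $-i$. Then $H^i\Der(A,B)$ is $\pi_0$ of the fiber of $\Map(A,B\otimes\Lambda_i)\to\Map(A,B)$. For a presheaf $F$ and a finite-dimensional dgca $\Lambda$ we have the adjunction
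\begin{equation}\label{eq:adj}
\Map(A,\Omega(F)\otimes\Lambda)\simeq\Map\big(F,\Map(A(-),\Lambda)\big).
\end{equation}

\subsection{Cyclic operads and cooperads}
We use an unrooted version of the closed trees of \cite{Moe}; compare \cite{HRY}. A \emph{tree} is a finite contractible graph with at least one edge, in which every edge has two endpoints. It is \emph{branched} if it has a vertex of valence $\geq 3$, and \emph{linear} otherwise. The tree with one edge is called $\eta$, and the star with three edges is the \emph{tripod}.

Let $\Ed(T)$ and $\vec\Ed(T)$ be the sets of edges and of oriented edges of $T$, and let $\bar a$ be the reverse of $a\in\vec\Ed(T)$. Write $a\leq b$ if some directed path without backtracking starts with $a$ and ends with $b$. The edges $a$ and $\bar a$ are never comparable. If $b\neq a,\bar a$, then exactly one of $a<b$, $b<a$, $a<\bar b$, $\bar a<b$ holds.

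A morphism $S\to T$ in the category $\Tr$ of trees is an order preserving map $\vec\Ed(S)\to\vec\Ed(T)$ that commutes with reversal. An injective morphism exhibits $S$ as a contraction of $T$. A surjective one exhibits $S$ as a subdivision of $T$, and we call it a \emph{subdivision}. Every morphism is a subdivision followed by an injective morphism.

Let $\Tr_\bullet$ be the category of trees with a marked vertex. We orient the edges towards that vertex and require morphisms to preserve the orientation. Such an orientation pulls back along any morphism of trees, so $\Tr_\bullet\to\Tr$ is a discrete fibration. Let $\Tr_r\subset\Tr_\bullet$ be the full subcategory of \emph{rooted} trees, whose marked vertex is univalent. This is the full subcategory of closed trees in the dendroidal category. We write $j\colon\Tr_r\to\Tr$ for the forgetful functor. The functor $\rho\colon\Tr_\bullet\to\Tr_r$ attaches a new root edge at the marked vertex.

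A topological cyclic operad $\mathcal P$ with a single nullary operation has a nerve, the presheaf $T\mapsto\prod_v\mathcal P((v))$ on $\Tr$. Here $\mathcal P((v))$ is the space of operations whose slots are indexed by the edges at the vertex $v$. Contractions act by composition, and subdivisions by inserting units. Dually, a cyclic Hopf cooperad $\mathcal C$ with nullary part $\K$ gives a diagram of dgcas $T\mapsto\bigotimes_v\mathcal C((v))$.

\begin{definition}
A diagram of dgcas on $\Tr$, for example a cyclic Hopf cooperad, is a \emph{cyclic model} for $\mathcal P$ if it is equivalent to the forms on the nerve of $\mathcal P$. We call $\mathcal P$ \emph{formal} if $H(\mathcal P)$ is a cyclic model. We call it \emph{coformal} if it has a cyclic model given by the Chevalley--Eilenberg cochains of a diagram of graded Lie algebras with zero differential, of finite type and in positive homological degrees.
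\end{definition}

Restriction along $j$ turns a cyclic model into a model for the underlying operad.

\subsection{The little $n$-disks operad and sphere systems}
Let $n\geq1$. Write $S^n=\R^n\cup\{\infty\}$, so that $\SO(n)\subset\SO(n+1)$ is the stabilizer of $\infty$. A \emph{disk} is a closed round disk in $S^n$.

\begin{definition}
A \emph{sphere system} of type $T$ is a family of disks $(D_a)_{a\in\vec\Ed(T)}$ such that $D_{\bar a}$ is the closure of the complement of $D_a$, and $D_a\subset D_b$ whenever $a\leq b$. The spaces $\Sp_n(T)$ of sphere systems form a presheaf on $\Tr$. For a vertex $v$, let $\Y_n(T,v)\subset\Sp_n(T)$ be the open subspace on which $\infty\notin D_a$ for all $a$ pointing towards $v$. These spaces form a presheaf on $\Tr_\bullet$.
\end{definition}

Each edge determines a sphere $\partial D_a$. We call a system \emph{disjoint} if its spheres are pairwise disjoint.

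Let $\lD_n$ be the little $n$-disks operad, with $\lD_n(0)=*$. For a rooted tree $R$, recording the root disk and the position of every other disk in its parent gives
\begin{equation}\label{eq:Y}
\Y_n(R)\cong\Y_n(\eta)\times\prod_w\lD_n(\mathrm{in}(w)),
\end{equation}
where $w$ runs over the unmarked vertices. The space $\Y_n(\eta)$ of disks in $\R^n$ is contractible. So on $\Tr_r$ the presheaf $\Y_n$ is $\SO(n)$-equivariantly equivalent to the dendroidal nerve of $\lD_n$.

Let $\Mob\simeq\SO(n+1)$ be the group of orientation preserving M\"obius transformations of $S^n$. It acts transitively on disks. Hence the root disk defines a fiber bundle
\begin{equation}\label{eq:bundle}
\Sp_n(R)\to\Sp_n(\eta)\simeq S^n,
\end{equation}
and $\Y_n(R)$ is its restriction to $\Y_n(\eta)$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item The map $\Y_n(\rho(T,v))\to\Y_n(T,v)$ is an equivalence. The presheaves $\Y_n$ and $\Sp_n$ send subdivisions to equivalences.
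\item The inclusions of the disjoint systems into $\Sp_n(T)$ and into $\Y_n(T,v)$ are equivalences.
\item Let $T'$ arise from $T$ by subdividing one edge once. On disjoint systems, the map $\Sp_n(T')\to\Sp_n(T)$ that forgets one of the two new spheres is an equivalence over every open subset of the target.
\end{enumerate}
\end{lemma}
\begin{proof}
The disks in $\R^n$ containing finitely many given disks form a convex set in the coordinates center and radius, and one of them can be chosen continuously. This proves the first claim in (1). The second follows from it, from \eqref{eq:Y} and \eqref{eq:bundle}, and from the contractibility of $\lD_n(1)$. For (2), choose a root or use $v$, and shrink every disk about its center in its parent, together with its contents.

The map in (3) is a surjective submersion. Its fibers are contractible: one slides the forgotten sphere towards its partner through the pencil which they span, and these pencils form an open ball. A submersion is a microfibration, so the map is a Serre fibration by \cite[Lemma 2.2]{We}.
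\end{proof}

\subsection{The framed little $n$-disks operad}
Let $D\subset\R^n$ be the unit disk and $\Mob_D\simeq\SO(n)$ its stabilizer in $\Mob$. Let $\tau\in\SO(n+1)$ be the rotation by $\pi$ in a plane through $0$ and $\infty$. Let $\tilde N_n(T)$ be the space of families $(f_a)_{a\in\vec\Ed(T)}$ in $\Mob$ such that $f_{\bar a}=f_a\tau$ and the disks $f_a(D)$ form a sphere system. Then
\[
N_n:=\tilde N_n/\Mob
\]
is the nerve of Budney's cyclic operad of conformal balls \cite{Bu}. The underlying operad has the spaces $\lD_n(r)\times\Mob_D^r$. It contains $\flD_n$, with $\flD_n(r)=\lD_n(r)\times\SO(n)^r$, as an equivalent suboperad. This is the cyclic structure on $\flD_n$ considered in this paper. Conjugation with a reflection of $S^n$ that preserves $D$ and commutes with $\tau$ is an automorphism of $N_n$, which we call \emph{the reflection}.

\subsection{The special orthogonal group}
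With $p_i$ the Pontryagin class of degree $4i$ and $E_{2k}$ the Euler class,
\[
H(B\SO(2k+1))=\K[p_1,\dots,p_k],\qquad H(B\SO(2k))=\K[p_1,\dots,p_{k-1},E_{2k}],\qquad p_k=E_{2k}^2 .
\]
As a module over $H(B\SO(n+1))$, the algebra $H(B\SO(n))$ is free on $1$ and $E_n$ if $n$ is even. It is the quotient by $E_{n+1}$ if $n$ is odd. In both cases it has a finite free resolution. For a compact connected group $G$ the algebra $H(BG)$ is free, and we identify it with $\Omega(BG)$ by a quasi-isomorphism.

\section{The Borel construction}

We shall mostly work with the presheaf
\[
X_n:=\Sp_n\hq\SO(n+1)\simeq\Sp_n\hq\Mob .
\]
By \eqref{eq:bundle} there is an equivalence of presheaves on rooted trees
\begin{equation}\label{eq:rooted}
\Y_n\hq\SO(n)\xrightarrow{\ \sim\ }j^*X_n .
\end{equation}
The left-hand side is the $\infty$-operad associated with $\flD_n$, see \cite[Proposition 3.2]{BCH}. Its space of colors is $X_n(\eta)\simeq B\SO(n)$.

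For a space $B$ with an involution, let $B^{\Ed}(T)$ be the space of equivariant maps $\vec\Ed(T)\to B$. Dually, a dgca $B$ with an involution has a left Kan extension $B^{\otimes\Ed}$ from $\eta$ to $\Tr$, with one tensor factor for each edge. The map $\tilde N_n(T)\to\Sp_n(T)$ is a principal bundle with one copy of $\Mob_D$ for each edge. Comparing vertical fibers, we see that
\begin{equation}\label{eq:square}
\begin{tikzcd}
N_n\ar[r]\ar[d]& N_n(\eta)^{\Ed}\simeq *\ar[d]\\
X_n\ar[r]& X_n(\eta)^{\Ed}
\end{tikzcd}
\end{equation}
is a homotopy pullback.

Let $n\geq3$. By \eqref{eq:Y} and \cite{Co}, the algebra $H(\Y_n(R))$ is a tensor product of Arnold algebras. It is generated by classes $\omega_\alpha$ of degree $n-1$. These are pulled back from $S^{n-1}$ along the morphisms $\alpha$ from the rooted tripod to $R$ that preserve the root edge.

\begin{lemma}\label{lem:coh}
Let $n\geq 3$.
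\begin{enumerate}
\item For linear $T$ we have $H(X_n(T))=H(B\SO(n))$. The flip of $\eta$ fixes the $p_i$, and for even $n$ it sends $E_n$ to $-E_n$.
\item Let $n=2k$, put $P=\K[p_1,\dots,p_{k-1}]$, and let $T$ be branched. Then $H(X_n(T))$ is a free $P$-module, with a finite basis of products of classes of degree $n-1$. Every morphism $\eta\to T$ sends $E_n$ to zero. For any choice $R$ of a root, $H(\Y_n(R))$ is the tensor product of $H(X_n(T))\otimes_P\K$ with an exterior algebra on one generator.
\item Let $n=2k+1$. The value of $X_n$ on the tripod is $B\SO(2k)$. Its Euler class $\omega$ satisfies $\omega^2=p_k$. A transposition of two edges sends $\omega$ to $-\omega$ and fixes the $p_i$. Every $H(X_n(T))$ is generated by the $p_i$ and the images of $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:rooted}, since the flip is the antipodal map of $\Sp_n(\eta)\simeq S^n$.

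For (2), consider the Serre spectral sequence of $\Y_n(R)\hq\SO(n)\to B\SO(n)$. Its first differential is $E_n\partial$, where $\partial$ is the derivation with $\partial\omega_\alpha=1$. Fix one generator $\omega_0$, and let $C$ be the subalgebra generated by the differences $\omega_\alpha-\omega_0$. Then $H(\Y_n(R))=C+\omega_0C$. Since $\partial$ vanishes on $C$ and $\partial(\omega_0c)=c$, this is a free $C$-module on $1$ and $\omega_0$. The next page is therefore $P\otimes C$, and its generators are permanent cycles. This proves all claims, with the vanishing of $E_n$ so far only for oriented edges that end in a univalent vertex. Any oriented edge $a$ satisfies $a\leq b$ for such an edge $b$. Both $a,b\colon\eta\to T$ factor through a linear tree, so they induce the same map on cohomology by Lemma \ref{lem:geom}(1).

In (3) the tripod gives $S^{2k}\hq\SO(2k+1)$, and the transposition is the antipodal map. The class $\omega$ restricts to twice a generator on $S^{2k}$. Now apply the Leray--Hirsch theorem.
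\end{proof}

\section{Boavida de Brito, Cirici and Horel's automorphisms}

Let $\TT\subset\SO(n)$ be the standard maximal torus. Through the additivity theorem, the Grothendieck--Teichm\"uller group acts on the rationalization of $\lD_n$ \cite{BH}. It is shown in \cite{BCH} that this action is compatible with that of $\TT$, and hence passes to the Borel construction. We need the following consequence.

\begin{theorem}[{\cite[Section 4]{BCH}}]\label{thm:BCH}
Let $n\geq3$. There are $\lambda\in\Q\setminus\{0,\pm1\}$ and a homotopy automorphism $\varphi$ of the diagram $\Omega(\Y_n\hq\TT)$ on $\Tr_r$ which acts on $H^2(\Y_n(\eta)\hq\TT)=H^2(B\TT)$ by multiplication with $\lambda$.
\end{theorem}

\begin{remark}
The main theorem of \cite{BCH} asserts that $\Omega(\Y_n\hq\SO(n))$ is formal. We do not use this, and for even $n$ it cannot hold in the sense of diagrams adopted here. The tree with two trivalent vertices gives a homotopy pushout square whose cohomology is $P[E_n]\rightrightarrows P\rightrightarrows P\otimes H(S^{n-1})$. This strict square is not a homotopy pushout, because the map from $P\otimes_{P[E_n]}P$ factors through the underived tensor product. Theorem \ref{thm:BCH} is not affected.
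\end{remark}

The next lemma is a version of a standard argument \cite{Su,Pe,BCH} that needs no minimal models.

\begin{lemma}\label{lem:grading}
Let $A$ be a diagram of dgcas whose cohomology is of finite type. Suppose that we are given either
\begin{enumerate}
\item a class $\theta\in H^0\Der(A,A)$ whose eigenvalues on $H(A)$ are integers, or
\item a homotopy automorphism $\varphi$ whose eigenvalues on $H(A)$ are integer powers of $\lambda$.
\end{enumerate}
Then $A$ is equivalent to a weight graded diagram whose cohomology in weight $w$ is the generalized eigenspace for $w$, respectively $\lambda^w$.
\end{lemma}
\begin{proof}
After a cofibrant replacement, $\theta$ and $\varphi$ are strict. Let $y$ and $q$ be variables of degree $0$. In case (1) let $A'=A[y,q^{\pm1},\epsilon]$, with $\epsilon$ of degree $1$ and with the differential $d+\epsilon(\theta-\partial_y-q\partial_q)$. In case (2), extend $\varphi$ to an endomorphism $\Phi$ of $A[y,q^{\pm1}]$ by $y\mapsto y-1$ and $q\mapsto q/\lambda$, and let
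\[
A'=\{a\in A[y,q^{\pm1}]\otimes\Omega(\Delta^1)\mid a(1)=\Phi(a(0))\}.
\]
Grade $A'$ by the exponent of $q$. Its part of weight $w$ is the homotopy fiber of the operator $\theta-w-\partial_y$, respectively $\lambda^{-w}\Phi-1$, on $A[y]$. On $H(A)[y]$ this operator is surjective. Its kernel consists of the polynomials $e^{y(\theta-w)}x$, respectively $(\lambda^{-w}\varphi)^yx$, with $x$ in the generalized eigenspace. Hence we get a quasi-isomorphism $A'\to A$ by putting $y=0$, $q=1$ and $\epsilon=0$, respectively by putting $y=0$, $q=1$ in $a(0)$.
\end{proof}

\begin{corollary}\label{cor:L}
Let $n=2k\geq4$. The diagram $\Omega(\Y_n\hq\TT)$ on $\Tr_r$ has a homotopy derivation $L$ of degree $0$ that acts by $i$ on $H^{2i}(B\TT)$, and by $k$ on $H^{n-1}(\Y_n(R)\hq\TT)$ for every $R$.
\end{corollary}
\begin{proof}
Using the root edge, $\varphi$ acts on the relative cohomology
\[
H^n(B\TT,\Y_n(R)\hq\TT)\cong H^{n-1}(\Y_n(R)),
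\]
which contains $H^{n-1}(\Y_n(R)\hq\TT)$. For the tripod this group maps isomorphically onto $\K E_n\subset H^n(B\TT)$. So $\varphi$ acts on it by $\lambda^k$, and by naturality it does so for all $R$. The proof of Lemma \ref{lem:coh}(2) also shows that $H(\Y_n(R)\hq\TT)$ is generated by $H(B\TT)$ and classes of degree $n-1$. Apply Lemma \ref{lem:grading}(2), and let $L$ be multiplication by the weight.
\end{proof}

Over $\R$, and without the nullary operation, such a derivation is visible in \cite{KW,LW}: it is the loop order grading combined with a rescaling of the characteristic classes.

\section{Cyclic models for the framed little $n$-disks operad}

\subsection{A general construction}
Call a presheaf on $\Tr$ \emph{local} if it sends subdivisions to equivalences. The presheaves $\Sp_n$ and $X_n$ are local. A map $F\to F'$ is a \emph{local equivalence} if $\Map(F',Q)\to\Map(F,Q)$ is an equivalence for all local $Q$.

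The subdivisions $T'\to T$ of a fixed tree, with the morphisms over $T$, form a category equivalent to $\Delta^{\Ed(T)}$. Put
\[
F^+(T):=\colim_{T'\to T}F(T').
\]
We shall not need any functoriality in $T$.

\begin{lemma}\label{lem:criterion}
If a map $F\to F'$ induces equivalences $F^+(T)\to F'^+(T)$ for all $T$, then it is a local equivalence.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the class of maps satisfying the hypothesis. It is strongly saturated, since $F\mapsto F^+(T)$ preserves colimits. We show below that it contains the map $h_{S'}\to h_S$ of representable presheaves for every subdivision $\sigma\colon S'\to S$. It then contains all local equivalences \cite[5.5.4.15]{HTT}, in particular the map $F\to\hat F$ to the localization. Therefore $F^+(T)\simeq\hat F^+(T)\simeq\hat F(T)$, naturally in $F$, and the lemma follows.

We may assume that $\sigma$ subdivides one oriented edge $x$ into $x'<x''$. The space $h_S^+(T)$ is the realization of a multisimplicial set. Its nondegenerate multisimplices are the families $c=(c_a)_{a\in\vec\Ed(T)}$ of nonempty chains in $\vec\Ed(S)$ such that $c_{\bar a}=\overline{c_a}$, and $c_a\leq c_b$ elementwise whenever $a<b$. The realization is a regular cell complex. Its face poset $\Pi(S)$ consists of these families, ordered by inclusion.

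We apply Quillen's Theorem A to $\sigma_*\colon\Pi(S')\to\Pi(S)$. The poset of all $c'$ with $\sigma_*c'\supset c$ deformation retracts onto the fiber over $c$, by replacing $c'_a$ with $c'_a\cap\sigma^{-1}(c_a)$. As $x$ and $\bar x$ are incomparable, the oriented edges $a$ with $x\in c_a$ form a chain $a_1<\dots<a_l$. An element of the fiber is a choice of nonempty subsets $s_1\leq\dots\leq s_l$ of $\{x'<x''\}$, ordered elementwise, which replace $x$ in the $c_{a_i}$. These choices form the face poset of a path with $l$ edges, which is contractible.
\end{proof}

\begin{lemma}\label{lem:NX}
The map $N_n\to X_n$ is a local equivalence.
\end{lemma}
\begin{proof}
We have $X_n^+(T)\simeq X_n(T)$. By \eqref{eq:square}, the fiber of $N_n^+(T)\to X_n^+(T)$ is a product of copies of the realization of $[m]\mapsto\SO(n)^{m+1}$, with the projections as face maps. This space is contractible.
\end{proof}

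\begin{proposition}\label{prop:key}
Let $n\geq1$. For every local presheaf $Q$, the restriction
\[
\Map_{\Tr}(\Sp_n,Q)\to\Map_{\Tr_r}(\Y_n,j^*Q)
\]
is an $\SO(n)$-equivariant equivalence. Furthermore $\colim\Sp_n$ is contractible, so that $\colim X_n\simeq B\SO(n+1)$.
\end{proposition}

For $n=1$ the last statement is the known relation between planar trees and the circle group; compare \cite{Wa}.

\begin{proof}
We omit the index $n$. Let $\Sp^\circ(T)=\bigsqcup_v\Y(T,v)$. This is the subpresheaf of $\Sp$ of those systems in which no sphere passes through $\infty$.

\emph{Step 1: the inclusion $\Sp^\circ\to\Sp$ is a local equivalence.}
We use Lemma \ref{lem:criterion}. Fix $T$. The space $(\Sp^\circ)^+(T)$ is the colimit of $\Y$ over the category $\mathcal J$ of subdivisions of $T$ with a marked vertex.

For a vertex $c$ of $T$ put $T_c=(T,c)$. For an edge $c$ let $T_c$ be obtained by subdividing $c$ once and marking the new vertex. These objects span a full subcategory $\mathcal J_0\subset\mathcal J$, isomorphic to the poset of cells of $T$. If $v$ is an endpoint of $e$, the morphism $T_v\to T_e$ sends $e$ to its half farther from $v$.

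An object of $\mathcal J$ whose marked vertex lies in the open cell $c$ is a subdivision of $T_c$ in a unique way. These subdivisions form the unit of a left adjoint to $\mathcal J_0\subset\mathcal J$. Since $\Y$ inverts the unit, its colimit can be computed on $\mathcal J_0$. Since $\Sp$ is local and $\mathcal J_0$ is contractible, we also have $\colim_c\Sp(T_c)\simeq\Sp^+(T)$. So we must show that $\colim_c\Y(T_c)\to\colim_c\Sp(T_c)$ is an equivalence.

Let $\hat T$ be obtained by subdividing every edge of $T$ once. There are compatible morphisms $T_c\to\hat T$ that send each edge other than $c$ to its half farther from $c$. Let $U\subset\Sp(\hat T)$ be the space of disjoint systems, and let $U_c\subset U$ be the preimage of $\Y(T_c)$. In the square
\[
\begin{tikzcd}
\colim_cU_c\ar[r]\ar[d]&\colim_cU\simeq U\ar[d]\\
\colim_c\Y(T_c)\ar[r]&\colim_c\Sp(T_c)
\end{tikzcd}
\]
the vertical maps are equivalences by Lemma \ref{lem:geom}(2) and (3).

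In a system belonging to $U$, the two spheres of an edge $e$ of $T$ bound an open shell. The complement of the shells is a disjoint union of closed regions, one for each vertex of $T$. The system lies in $U_e$ exactly if $\infty$ lies in the shell of $e$. It lies in $U_v$ exactly if $\infty$ lies in the region of $v$ or in an adjacent shell. Thus the $U_v$ form an open cover of $U$. For $v\neq w$, the intersection $U_v\cap U_w$ is $U_e$ if an edge $e$ joins $v$ and $w$, and it is empty otherwise. So the top map is an equivalence too.

\emph{Step 2: passage to rooted trees.}
The presheaf $\Sp^\circ$ is the left Kan extension of $\Y$ along the discrete fibration $\Tr_\bullet\to\Tr$. Hence $\Map_\Tr(\Sp^\circ,Q)\simeq\Map_{\Tr_\bullet}(\Y,Q)$. To a map $g\colon\Y\to j^*Q$ on $\Tr_r$ we assign the map
\[
\Y\xleftarrow{\ \sim\ }\rho^*\Y\xrightarrow{\ \rho^*g\ }\rho^*Q\longrightarrow Q
\]
on $\Tr_\bullet$. The outer arrows come from the natural inclusion $(T,v)\to\rho(T,v)$, and the first is an equivalence by Lemma \ref{lem:geom}(1). By naturality with respect to this inclusion, the assignment is a two-sided homotopy inverse of the restriction to $\Tr_r$. This proves the first statement.

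\emph{Step 3: the colimit.}
Constant presheaves are local, so $\colim\Sp\simeq\colim_{\Tr_\bullet}\Y$. The functor $\rho$ induces a map $\colim\rho^*\Y\to\colim\Y$. By the natural morphisms $(T,v)\to\rho(T,v)\leftarrow\eta$, this map is homotopic both to an equivalence and to a map that factors through $\Y(\eta)\simeq*$.
\end{proof}

\subsection{Our results}
Put $A_n=\Omega(X_n)$, and define
\[
\Der_n^{cyc}=\Der(A_n,A_n),\qquad\Der_n=\Der(j^*A_n,j^*A_n).
\]
These are the homotopy biderivations of $\flD_n$, regarded as a cyclic and as an ordinary $\infty$-operad. They are modules over $H(B\SO(n+1))$ and over $H(B\SO(n))$, respectively.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $\K$ be any field of characteristic zero.
\begin{enumerate}
\item Forgetting the cyclic structure induces a quasi-isomorphism
\[
\Der_n^{cyc}\otimes_{H(B\SO(n+1))}H(B\SO(n))\xrightarrow{\ \sim\ }\Der_n .
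\]
In particular $H(\Der_n)=H(\Der_n^{cyc})\oplus E_n\cdot H(\Der_n^{cyc})$ for even $n$.
\item If $n$ is even, the cyclic Hopf cooperad $H(\flD_n)$ is a cyclic model for $\flD_n$. The cyclic operad $\flD_n$ is also coformal.
\item If $n$ is odd, every homotopy automorphism of $\Omega(N_n)$ or of $\Omega(X_n)$ acts on cohomology as the identity or as the reflection. Every homotopy derivation, of any degree, acts on cohomology by zero. Consequently no cyclic model for $\flD_n$ has a weight grading that is nontrivial on cohomology. The cyclic operad $\flD_n$ is neither formal nor coformal, and $\Omega(X_n)$ is not formal.
\end{enumerate}
\end{theorem}

\begin{remark}
For even $n$, the zigzags of \cite{LW,KW} that connect the Hopf cooperad $\mathsf{LG}_n$ of \cite{LW} with its cohomology have rational coefficients. So part (2) shows in particular that $\mathsf{LG}_n$ is a model over $\Q$. For odd $n$, the generator $L$ and a suitable multiple of the derivation rescaling the top Pontryagin class add up to a cocycle of $\mathfrak a_n$. This cocycle acts nontrivially on $H^{n-1}(\lD_n(2))$. By part (3), no cyclic model carries an action of $\mathfrak a_n$ that agrees on cohomology with the one in \cite{LW}.
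\end{remark}

We prove the three parts in turn, writing $A=A_n$.

\subsection{Proof of Theorem \ref{thm:main}, part I: the biderivations}
Let $G\subset\SO(n)$ be a closed connected subgroup. The presheaf $Q=\Map(A(-),\Lambda)$ is local. Take homotopy $G$-fixed points in Proposition \ref{prop:key}. By \eqref{eq:adj} we obtain
\begin{equation}\label{eq:maps}
\Map\big(A,\Omega(\Sp_n\hq G)\otimes\Lambda\big)\xrightarrow{\ \sim\ }\Map\big(j^*A,\Omega(\Y_n\hq G)\otimes\Lambda\big).
\end{equation}
The projection $\pi\colon\Sp_n\hq G\to X_n$ is the base change of $BG\to B\SO(n+1)$. So the Eilenberg--Moore theorem gives
\[
\Omega(\Sp_n\hq G)\simeq A\otimes_{H(B\SO(n+1))}H(BG).
\]
Applying \eqref{eq:maps} to $\Lambda=\K$ and to all $\Lambda_i$, and taking fibers over $\pi^*$, we find a quasi-isomorphism
\begin{equation}\label{eq:der}
\Der\big(A,A\otimes_{H(B\SO(n+1))}H(BG)\big)\xrightarrow{\ \sim\ }\Der\big(j^*A,\Omega(\Y_n\hq G)\big).
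\end{equation}
For $G=\SO(n)$ the right-hand side is $\Der_n$, by \eqref{eq:rooted}. On the left the tensor product can be moved outside, because $H(B\SO(n))$ has a finite free resolution. This proves (1).\qed

\subsection{Proof of Theorem \ref{thm:main}, part II: even dimensions}
Let $n=2k$ and $P=\K[p_1,\dots,p_{k-1}]$. We first make the grading cyclic.

\begin{lemma}\label{lem:cyclicL}
The diagram $A$ is equivalent to a weight graded diagram in which $H^{2i}(A(\eta))$ has weight $i$, and $H^{n-1}(A(T))$ has weight $k$ for all $T$.
\end{lemma}
\begin{proof}
Take $G=\TT$ above, and let $s\colon\Y_n\hq\TT\to j^*(\Sp_n\hq\TT)$ be the inclusion. Let $L$ be as in Corollary \ref{cor:L}. By \eqref{eq:der} there is a class $\Theta\in H^0\Der(A,\Omega(\Sp_n\hq\TT))$ with $s^*\Theta=Ls^*\pi^*$.

We compute $\Theta$ on cohomology. The map $s^*$ is injective in degree $n-1$, by \eqref{eq:bundle}. So $\Theta=k\pi^*$ on $H^{n-1}(A(T))$. For $T=\eta$, the two choices of a root give the restrictions of $H(S^n\hq\TT)$ to the two fixed points, and these are jointly injective. So $\Theta=i\pi^*$ on $H^{2i}(A(\eta))$.

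As $n$ is even, $\TT$ is also a maximal torus of $\SO(n+1)$. Averaging over the Weyl group is an $H(B\SO(n+1))$-linear retraction $H(B\TT)\to H(B\SO(n+1))$. It induces an $A$-linear retraction of $\pi^*$. Composing $\Theta$ with it, we get a class $\theta\in H^0\Der(A,A)$ that acts by the required weights. By Lemma \ref{lem:coh} the classes just considered generate $H(A)$, so Lemma \ref{lem:grading}(1) applies.
\end{proof}

From now on let $A$ be weight graded. Project $p_i\in H(\lim A)$ to the limit of the summand of weight $2i$. This does not change its image in any $H(A(T))$. Since $P$ is free, we obtain a weight graded map from the constant diagram $P$ to $A$. Choose a cocycle of weight $k$ in $A(\eta)$ that represents $E_n$ and changes sign under the flip. We get an equivariant, weight graded equivalence $P\otimes\K[E_n]\to A(\eta)$. This free algebra has a unique equivariant augmentation up to homotopy. The Eilenberg--Moore theorem, applied to \eqref{eq:square}, now gives
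\begin{equation}\label{eq:EM}
\Omega(N_n)\simeq A\otimes_{A(\eta)^{\otimes\Ed}}\K\simeq B\otimes_{P^{\otimes\Ed}}\K,
\qquad\text{where } B:=A\otimes_{\K[E_n]^{\otimes\Ed}}\K .
\end{equation}
The map $P^{\otimes\Ed}\to B$ factors through the constant diagram $P$.

\begin{lemma}\label{lem:pure}
There is a diagram $V$ of algebras with zero differential such that $B\simeq P\otimes V$ as diagrams of $P$-algebras.
\end{lemma}
\begin{proof}
Call an element \emph{pure} if it has degree $r(n-1)$ and weight $rk$ for some $r$. The dgca $B(T)$ is obtained from $A(T)$ by adjoining, for each edge, a generator of degree $n-1$ and weight $k$ that kills the Euler class of this edge. By Lemma \ref{lem:coh},
\begin{equation}\label{eq:HB}
H(B(T))\cong
\begin{cases}
H(X_n(T))\otimes H(S^{n-1})^{\otimes|\Ed(T)|}&\text{for branched $T$,}\\
P\otimes H(S^{n-1})^{\otimes(|\Ed(T)|-1)}&\text{for linear $T$.}
\end{cases}
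\end{equation}
In both cases this is a free $P$-module on finitely many pure generators. In $P$ the degree is twice the weight. Hence the pure elements span exactly the span $V(T)$ of these generators. So $V(T)$ is a subalgebra, it is natural in $T$, and $H(B)=P\otimes V$.

Consider the derived $\infty$-category of weight graded $P$-modules. Let $\mathcal F$ be the full subcategory of free modules on finitely many pure generators. It contains $P$ and is closed under tensor products. Let $P_r$ be free on one generator of weight $rk$. The group $\pi_i\Map(P_r,P_{r'})$ is the part of $P$ of weight $(r-r')k$ and degree $(r-r')(n-1)-i$. It vanishes unless $r\geq r'$ and $i=r'-r$. In particular it vanishes for $i>0$. Taking cohomology is therefore a symmetric monoidal equivalence from $\mathcal F$ to an ordinary category of free modules.

Both $B$ and $P\otimes V$ are diagrams of commutative algebras in $\mathcal F$, and they have the same cohomology. So they are equivalent.
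\end{proof}

By \eqref{eq:EM} and Lemma \ref{lem:pure},
\[
\Omega(N_n)\simeq V\otimes\big(P\otimes_{P^{\otimes\Ed}}\K\big).
\]
The second factor is the Koszul complex $P[x_{i,e}]$, with $1\leq i<k$, $e\in\Ed(T)$ and $dx_{i,e}=p_i$. The differences $x_{i,e}-x_{i,e'}$ generate a natural subalgebra $W(T)$ of cocycles, whose inclusion is a quasi-isomorphism. Thus $\Omega(N_n)$ is equivalent to the diagram $V\otimes W$ with zero differential. This proves formality.

The algebra $V(T)\otimes W(T)$ is naturally graded by word length in $V^{n-1}(T)$ and the differences $x_{i,e}-x_{i,e'}$. By \eqref{eq:HB} and Lemma \ref{lem:coh}(2), it is a tensor product of Arnold algebras and an exterior algebra. It is therefore Koszul \cite{SY}. Its quadratic dual Lie algebra is natural in $T$. The canonical map from the Chevalley--Eilenberg cochains of this Lie algebra to $V(T)\otimes W(T)$ is a natural quasi-isomorphism. This proves (2).\qed

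\subsection{Proof of Theorem \ref{thm:main}, part III: odd dimensions}
Let $n=2k+1$. The great circle $S^1=\R\cup\{\infty\}\subset S^n$ is preserved by $G'=S(\OO(2)\times\OO(2k))$. Send an arc in $S^1$ to the disk in $S^n$ with the same spherical center and radius. This defines a map of presheaves
\[
Z:=\Sp_1\hq G'\longrightarrow X_n .
\]

\begin{lemma}\label{lem:loc}
The map $A[p_k^{-1}]\to\Omega(Z)[p_k^{-1}]$ is an equivalence.
\end{lemma}
\begin{proof}
After choosing a root, $Z\to X_n$ becomes the composite
\[
\Y_1(R)\hq G''\to\Y_n(R)\hq G''\to\Y_n(R)\hq\SO(n),\qquad G''=S(\OO(1)\times\OO(2k)).
\]
The second map has the $\K$-acyclic fiber $\R P^{2k}$. For the first we may replace $G''$ by its subgroup $\SO(2k)$ of index two, where $p_k=E_{2k}^2$.

Up to equivariant equivalence, $\Y_n(R)$ is a product of configuration spaces of points in $\R\oplus\R^{2k}$, and $\Y_1(R)$ is the locus where all coordinates in $\R^{2k}$ vanish. The complement of this locus is covered by finitely many invariant open sets on which one such coordinate is nonzero. On each of them $E_{2k}$ vanishes, so it is nilpotent on the complement. The Gysin map of the locus thus becomes an isomorphism on inverting $E_{2k}$. Its composite with the restriction is multiplication by a power of $E_{2k}$.
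\end{proof}

By \eqref{eq:Y} and \eqref{eq:rooted}, $X_1(T)$ is equivalent to the finite set $\Pl(T)$ of planar structures on $T$. The presheaf $Z$ has the double cover $X_1\times B\SO(2k)$. The deck transformation acts on $\Pl(T)$ by taking mirror images. Let $I(T)=H^0(Z(T))$ be the algebra of functions on the set $\Pl(T)/\pm$ of mirror classes. There is an evident map of diagrams
\[
\iota\colon I\to\Omega(Z)[p_k^{-1}]\simeq A[p_k^{-1}].
\]
Write $H(B\SO(2))=\K[u]$. Proposition \ref{prop:key}, applied in dimensions $n$ and $1$, gives
\begin{equation}\label{eq:limits}
H(\lim A)=H(B\SO(n+1)),\quad H(\lim I)=\K[u^2],\quad
H\big(\lim (A[p_k^{-1}])\big)\subset H(B\SO(2k))[E_{2k}^{-1}][[u]] .
\end{equation}
The last two algebras are the invariants of the deck transformation. The map from the first algebra to the third is restriction to $B\SO(2)\times B\SO(2k)$, and $\iota$ sends $u^2$ to $u^2$.

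We treat automorphisms and derivations together. Let $\Lambda$ be $\K$ or some $\Lambda_i$. Let $\phi$ be a $\Lambda$-linear homotopy automorphism of $A\otimes\Lambda$, which in the second case is the identity modulo $t$. We suppress the factor $\Lambda$ from the notation.

\begin{proposition}\label{prop:rigid}
The automorphism $\phi$ fixes the classes $p_1,\dots,p_k$ and $E_{n+1}^2$ in $H(\lim A)$.
\end{proposition}
\begin{proof}
First, $\phi$ extends to $A[p_k^{-1}]$. If $\Lambda=\Lambda_i$, this holds because $\phi(p_k)-p_k$ is nilpotent. If $\Lambda=\K$, note that on the tripod $\omega$ spans the classes of degree $2k$ that change sign under a transposition. Thus $\phi(\omega)=\mu\omega$ with $\mu\neq0$. Since $H(B\SO(2k+1))\to H(B\SO(2k))$ is injective, we get $\phi(p_k)=\mu^2p_k$ in $H(A(\eta))$, and hence in every $H(A(T))$.

Next we show that $\phi\iota$ is homotopic to $\iota$. Every component of $Z(T)$ is equivalent to $B\SO(2k)$ or $B\OO(2k)$, whose cohomology rings are domains. The idempotents of $H^0(A(T)[p_k^{-1}])$ are therefore exactly those of $I(T)$. So $\phi$ induces an automorphism of the presheaf of sets $\Pl/\pm$.

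This presheaf has no nontrivial automorphism. Its value on a tree with at most three leaves is a point. Its value on the star with four edges has three elements, and $S_4$ induces all their permutations. So an automorphism is the identity there. On any other tree, a planar structure is determined by the cyclic order of the leaves. Up to reversal, this order is determined by its restrictions to the subsets of four leaves, each taken up to reversal.

It follows that $\phi\iota$ and $\iota$ agree on cohomology. For a finite set $J$ and a dgca $C$, the space $\Map(\K^J,C)$ is discrete and equal to the set of algebra maps $\K^J\to H^0(C)$, because $\K^J$ is \'etale over $\K$. The space of maps of diagrams out of $I$ is a limit of such spaces. So $\phi\iota\simeq\iota$, and $\phi$ fixes the class $u^2$ in the third algebra of \eqref{eq:limits}.

Finally put $p_0=1$ and $p_{k+1}=E_{n+1}^2$, and consider
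\[
\chi(z)=\sum_{i=0}^{k+1}(-1)^ip_iz^{k+1-i}\in H(B\SO(n+1))[z].
\]
On the maximal torus, with coordinates $u_0=u,u_1,\dots,u_k$, this polynomial is $\prod_l(z-u_l^2)$. Hence $\chi(u^2)=0$ in the third algebra of \eqref{eq:limits}. Apply $\phi$ to this relation and subtract. We find that
\[
\sum_{i=1}^{k+1}(-1)^i\big(\phi(p_i)-p_i\big)z^{k+1-i}
\]
vanishes at $z=u^2$. This is an identity in the subring $H(B\SO(2k))[u]$, and hence in $\K[u_0,\dots,u_k]$. The coefficients are invariant under the Weyl group. So this polynomial of degree at most $k$ has the $k+1$ distinct roots $u_0^2,\dots,u_k^2$, and it is zero.
\end{proof}

By the proposition, $\phi(\omega)^2=\phi(p_k)=\omega^2$. Hence $\phi(\omega)=\pm\omega$ if $\Lambda=\K$, and $\phi(\omega)=\omega$ if $\Lambda=\Lambda_i$. By Lemma \ref{lem:coh}(3), the sign determines the action of $\phi$ on $H(X_n)$. The reflection realizes the sign $-1$. This proves the statements on automorphisms and derivations of $\Omega(X_n)$.

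Now let $\psi$ be an automorphism of $\Omega(N_n)\otimes\Lambda$ of the same kind. By Lemma \ref{lem:NX} and \eqref{eq:adj} we have
\[
\Map(A,A\otimes\Lambda)\simeq\Map(A,\Omega(N_n)\otimes\Lambda).
\]
So $\psi$ lifts, uniquely up to homotopy, to an endomorphism $\phi$ of $A\otimes\Lambda$. By uniqueness, $\phi$ is an automorphism of the kind considered above.

Let $\ell$ be the tree with two edges $a<b$, so that $N_n(\ell)\simeq\SO(n)$. The algebras $H(N_n(T))$ are generated by the images of $\omega$ and of $H(N_n(\ell))$. In turn, $H(N_n(\ell))$ is generated by the cohomology suspensions of the $p_i$. These are defined by the maps
\[
H^{4i}(X_n(\eta),N_n(\eta))\xrightarrow{\ a^*-b^*\ }H^{4i}(X_n(\ell),N_n(\ell))\hookleftarrow H^{4i-1}(N_n(\ell)),
\]
which commute with the action of the pair $(\phi,\psi)$. So $\psi$ fixes the suspensions. Its action on $H(N_n)$ is therefore determined by the same sign.

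A weight grading defines a derivation, which acts on cohomology by the weights. Hence all these weights are zero. A diagram with zero differential is weight graded by the degree, and Chevalley--Eilenberg cochains are weight graded by the degree of the Lie algebra. Both gradings are nontrivial on cohomology of positive degree. This proves (3).\qed

\subsection{A slight extension, and the spaces of cyclic maps}
Proposition \ref{prop:key} also compares the mapping spaces themselves.

\begin{corollary}
\begin{enumerate}
\item Let $Q$ be a local presheaf. The action of $\SO(n)$ on the space $\Map(\Y_n,j^*Q)$ of operad maps from $\lD_n$ to $Q$ extends to $\SO(n+1)$. The space of cyclic maps from $\flD_n$ to $Q$ is
\[
\Map(N_n,Q)\simeq\Map(\Y_n,j^*Q)^{h\SO(n+1)}.
\]
\item For even $n$ the group $\Z/2$ acts on $\Map(j^*A_n,j^*A_n)$, and $\Map(A_n,A_n)$ is the space of homotopy fixed points.
\end{enumerate}
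\end{corollary}
\begin{proof}
Part (1) follows from Proposition \ref{prop:key} and Lemma \ref{lem:NX}, since $\SO(n+1)$ acts on $\Sp_n$. For (2), the group $S(\OO(n)\times\OO(1))/\SO(n)=\Z/2$ acts on $\Sp_n\hq\SO(n)$. The quotient fibers over $X_n$ with the $\K$-acyclic fiber $\R P^n$. Hence $A_n\simeq\Omega(\Sp_n\hq\SO(n))^{h\Z/2}$, and we conclude by \eqref{eq:maps}.
\end{proof}

\end{document}
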